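\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Minimal surfaces near polyhedral cones of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colombo, Edelen and Spolaor proved a regularity theorem for varifolds which are close to $\bC_0\times\R^m$ and have no holes in their singular set, where $\bC_0$ is a two-dimensional integrable polyhedral cone. We extend it to polyhedral cones of every dimension. We also remove the integrability hypothesis in three cases: cones of codimension one, irreducible cones obeying Plateau's laws in any codimension, and two-dimensional cones in any codimension. In the last case the H\"older rate is replaced by a logarithmic one. An explicit example shows that the no-holes hypothesis cannot be dropped.
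\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns integral varifolds with bounded mean curvature near \emph{polyhedral} cones, which consist of flat convex pieces meeting in threes at $120^\circ$.

\begin{question}
Let $\bC_0^\ell\subset\R^p$ be a polyhedral cone, and let $M$ be weakly close to $\bC=\bC_0\times\R^m$. When is $M$, together with all its singular strata, a $C^1$ deformation of $\bC$?
\end{question}

For a plane and for the triple junction $\bY\times\R^m$, closeness suffices, by the theorems of Allard \cite{All} and Simon \cite{S93}. Simon also treated cylinders over integrable cones with smooth link, under a ``no-holes'' condition which provides points of full density along the spine. Halavati and Spolaor \cite{HS} recently showed that the singular stratum is then analytic. For isolated singularities with smooth link, the integrability hypothesis of Allard and Almgren \cite{AA} was removed in \cite{S83}.

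Colombo, Edelen and Spolaor \cite{CES} extended Simon's theorem to polyhedral cones with $\ell=2$, whose links are geodesic nets. They assume that every $1$-homogeneous Jacobi field on $\bC_0$ comes from a rotation. They check this by a separate computation for each of the eight relevant nets in $\mathbb S^2$, and they suspect that it can fail for connected nets in higher codimension. For minimizing sets there are the theorem of Taylor \cite{Ta} in $\R^3$, its recent complement by Caselli and Lihn \cite{CL}, and higher-dimensional results announced by White \cite{Wh}.

When $\ell\ge3$ the link of $\bC_0$ has singularities of several depths, and the methods of \cite{CES} for analysing nets no longer apply. Our first result covers every $\ell$ and has no integrability hypothesis. Definitions are in Section \ref{sec:prelim} and estimates in Section \ref{sec:main}.

\begin{theorem}[$\eps$-regularity]\label{thm:intro}
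Let $\bC_0^\ell\subset\R^p$ be a polyhedral cone with $\ell\ge2$. Assume one of the following:
\begin{enumerate}
\item $\bC_0$ lies in a subspace of dimension $\ell+1$;
\item $\bC_0$ is irreducible and its two-dimensional stars are tetrahedral;
\item $\ell=2$.
\end{enumerate}
Suppose $M$ is sufficiently close to $\bC=\bC_0\times\R^m$, and has no holes along the spine or along the faces of $\bC$. Then near the origin $M$ is a $C^1$ perturbation of $\bC$. In cases (1) and (2) it is a $C^{1,\mu}$ perturbation.
\end{theorem}

The condition along the faces is empty when $\ell=2$. The cones in (1) are dual to the convex polytopes with unit edges and triangular $2$-faces. In $\R^3$ these are the eight convex deltahedra. In higher dimensions they include the simplices, cross-polytopes, hypersimplices and demicubes, the $24$-cell and the $600$-cell. The cross-polytope gives the hypercube cone, which is minimizing in $\R^d$ for $d\ge4$ \cite{Br}.

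Write $\bT^j\subset\R^{j+1}$ for the \emph{simplex cone}, dual to the regular simplex. Thus $\bT^1=\bY$, and $\bT^2$ is the tetrahedral cone. As in \cite{CES}, $M$ has a \emph{cycle structure} if, up to a null set, it is the union of the carriers of countably many integral currents without boundary. Minimizing clusters and size-minimizing currents are examples.

\begin{theorem}[Varifolds with a cycle structure]\label{thm:cycle}
Let $\bC_0^\ell\subset\R^{\ell+1}$ be a polyhedral cone whose stars at nonzero faces are simplex cones, for instance the hypercube cone. Suppose $M^{\ell+m}\subset\R^{\ell+m+1}$ has a cycle structure, is sufficiently close to $\bC_0\times\R^m$, and has no holes along the spine. Then near the origin $M$ is a $C^{1,\mu}$ perturbation of $\bC_0\times\R^m$. If $\bC_0=\bT^\ell$, the no-holes assumption holds automatically.
\end{theorem}

In particular, a minimizing cluster in $\R^{\ell+1}$ which has such a tangent cone at a point is, near that point, a $C^{1,\mu}$ perturbation of it. In general, closeness alone is not enough.

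\begin{prop}\label{prop:cube}
There is a stationary integral varifold $V$ in $\R^3$ whose blow-downs converge to the cone $\bC_0$ over the edges of a cube, and whose density is everywhere less than $\theta_{\bC_0}(0)$.
\end{prop}

We do not know whether such an example exists for $\bT^2$. We also leave open the case where $\ell\ge3$ and $\bC_0$, or one of its stars, is not integrable.

The proof does not use the $L^2$ non-concentration estimates of \cite{S93,CES}. We induct on $\ell$, and blow up at a point and scale where a weighted excess is almost maximal, as in Simon's proof of the Schauder estimates \cite{S97}. A Bochner formula shows that the $1$-homogeneous Jacobi fields which arise are linear on each facet. In codimension one, the classical duality between balanced fans and polytopes then reduces integrability to the rigidity theorems of Dehn \cite{De} and Whiteley \cite{Why}. For non-integrable nets the best approximating cone follows a gradient flow, and we use the \L ojasiewicz inequality in the manner of \cite{S83}.

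\section{Notation and preliminaries}\label{sec:prelim}

We write $X=(x,y)\in\R^p\times\R^m$, $r=|x|$ and $n=\ell+m$, allowing $m=0$. The \emph{axis} is $\{0\}\times\R^m$, and $d_A$ is the distance to a set $A$. The letter $c$ denotes constants independent of $M$, which may change from line to line.

Throughout, $M$ is an integral $n$-varifold in $B_2$ without boundary and with bounded mean curvature $H$. We identify it with its support when convenient, and write $\theta_M$ for its density and $\|H\|=\|H\|_{L^\infty}$. We use freely the standard consequences of monotonicity: compactness, Hausdorff convergence of supports, and upper semicontinuity of density. We also use that a stationary cone is invariant under translation by any point whose density is at least that of the vertex.

\subsection{Polyhedral cones}

\begin{definition}
A \emph{polyhedral cone} $\bC_0^\ell\subset\R^p$ is the union of a finite family of closed convex polyhedral cones containing no line, called \emph{faces}, such that:
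\begin{enumerate}
\item[A)] the family is closed under taking faces, and any two members meet in a common face;
\item[B)] every face lies in one of dimension $\ell$, called a \emph{facet};
\item[C)] every face of dimension $\ell-1$, called a \emph{junction}, lies in exactly three facets, whose inner unit conormals $n_1,n_2,n_3$ sum to zero.
\end{enumerate}
It is \emph{irreducible} if any two facets are joined by a chain of facets, consecutive ones sharing a junction.
\end{definition}

With multiplicity one, $\bC_0$ is stationary. Its link is $\Gamma=\bC_0\cap\mathbb S^{p-1}$. The faces of $\bC=\bC_0\times\R^m$ are the products of those of $\bC_0$ with $\R^m$.

The \emph{star} $\bC_\sigma$ of a face $\sigma$ is the projection to $\sigma^\perp$ of the faces containing $\sigma$. It is polyhedral of dimension $\ell-\dim\sigma$. Near a relative interior point of $\sigma$, the cone $\bC_0$ coincides with $\bC_\sigma\times\spn\sigma$.

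The span of a junction is the intersection of the spans of its three facets. The span of a lower-dimensional face is the intersection of the spans of the junctions containing it. Hence, with $\pi_F^\perp$ the projection normal to a facet $F$,
\begin{equation}\label{eq:span}
d_{\spn\sigma}(\eta)\le c\max_{F\supset\sigma}|\pi_F^\perp\eta|\qquad\text{for all vectors }\eta.
\end{equation}
In particular $\bC_0$ has no translation invariance, so $\theta_\bC<\theta_\bC(0)$ off the axis.

\subsection{Closeness and holes}

Fix a metric $\mathbf d$ inducing varifold convergence in $B_2$. We say $M$ is \emph{$\eps$-close} to a cone $\bC'$ at $(X,s)$ if $B_{2s}(X)\subset B_2$ and
\begin{equation}\label{eq:close}
\mathbf d\big(s^{-1}(M-X),\bC'\big)+s\|H\|\le\eps .
\end{equation}

\begin{definition}
Let $W$ be the spine of $\bC'$, that is, the space of translations preserving it. Then $M$ has \emph{no holes} with respect to $\bC'$ at $(X,s)$ if for each $w\in W$ with $|w|\le s/2$ there is $z\in W^\perp$ with $|z|\le s/2$ and $\theta_M(X+w+z)\ge\theta_{\bC'}(0)$.

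We say $M$ has \emph{no holes along the faces} of $\bC$, with threshold $\eps_0$, if the following holds. Let $\bC'$ be any rotation of $\bC_\sigma\times\spn\sigma\times\R^m$ with $1\le\dim\sigma\le\ell-2$. Whenever $M$ is $\eps_0$-close to $\bC'$ at $(X,s)$, it has no holes with respect to $\bC'$ at $(X,s)$.
\end{definition}

\subsection{Jacobi fields}

\begin{definition}
A \emph{Jacobi field} on $\bC$ is a normal field $v=(v_F)$ such that each $v_F$ is locally Lipschitz off the axis, harmonic in the interior of $F$, and $C^1$ up to the relative interior of each junction. There we require
\begin{equation}\label{eq:compat}
v_{F_i}=\pi_{F_i}^\perp V\ \text{ for a common vector }V,\qquad \sum_{i=1}^3\partial_{n_i}v_{F_i}=0 .
\end{equation}
Let $K$ be the space of $1$-homogeneous Jacobi fields on $\bC_0$. We call $\bC_0$ \emph{integrable} if every element of $K$ equals $(Ax)^\perp$ for a skew-symmetric $A$.
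\end{definition}

For $\ell=2$ this is the notion of integrability used in \cite{CES}.

\subsection{The theorems of Allard and Simon}

A \emph{chart} is a homeomorphism from a relatively open subset of $\bC$ onto a relatively open subset of $M$ in which $M$ has multiplicity one. Norms of charts are computed facet by facet. Put $\rho=1/100$ and
\[
\cE=\sup_{M\cap B_1}d_\bC+\|H\|^{1/2}.
\]

\begin{theorem}[\cite{All}, \cite{S93}; see {\cite[Section 4.2]{CES}}]\label{thm:AS}
Let $\bC$ be $\R^n$ or $\bY\times\R^{n-1}$. There are $\delta,\mu,c>0$ such that, if $M$ is $\delta$-close to $\bC$ at $(0,1)$, then there is a chart $\Phi$ on $\bC\cap B_\rho$ covering $M\cap B_{\rho/2}$, with $\|\Phi-\id\|_{C^{1,\mu}}\le c\cE$.
\end{theorem}

The references describe the three sheets as graphs. To get $\Phi$, translate each slice by the position of its junction point and then write the sheets as graphs over the three rays.

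\section{Main theorems}\label{sec:main}

\begin{theorem}[Excess decay and regularity]\label{thm:main}
Let $\bC=\bC_0^\ell\times\R^m$ be polyhedral, with $\ell\ge2$. Assume that either
\begin{enumerate}
\item[(I)] $\bC_0$ and all its stars of dimension at least two are integrable, or
\item[(II)] $\ell=2$.
\end{enumerate}
Given $\eps_0>0$ there are $\mu,\gamma,c>0$ such that the following holds for all sufficiently small $\delta$. Suppose $M$ is $\delta$-close to $\bC$ at $(0,1)$, has no holes with respect to $\bC$ at $(0,1)$, and has no holes along the faces with threshold $\eps_0$. Set
\[
\varpi(s)=\cE s^\mu\ \text{ in case (I)},\qquad \varpi(s)=\eta(\delta)|\log s|^{-\gamma}\ \text{ in case (II)},
\]
where $\eta(\delta)\to0$ as $\delta\to0$.

Then there is a chart $\Phi$ on $\bC\cap B_\rho$ covering $M\cap B_{\rho/2}$. On each facet $\|\Phi-\id\|_{C^1}\le c\varpi(\rho)$, and $D\Phi$ has modulus of continuity $c\varpi$. At each $Z=\Phi(0,y)$ there is a unique tangent cone $\bC_Z$, and
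\[
\sup_{M\cap B_s(Z)}d_{Z+\bC_Z}\le c\,s\,\varpi(s)\qquad(0<s\le\rho).
\]
In case (I), $\bC_Z$ is a rotation of $\bC$.
\end{theorem}

\begin{theorem}[Integrability]\label{thm:int}
Condition (I) holds if $\bC_0^\ell\subset\R^p$ lies in a subspace of dimension $\ell+1$. This is so whenever $\bC_0$ is irreducible and each of its two-dimensional stars lies in a three-dimensional subspace.
\end{theorem}

Theorem \ref{thm:intro} follows from these two results.

\begin{remark}
The decay theorem \cite[Theorem 3.1]{CES} is stated at one scale and permits small holes. We assume instead that every slice contains a point of full density, which is the form in which the condition is verified in the applications there. That paper also allows arcs of length at least $\pi$, which our definition excludes. No such arc occurs in the eight nets of $\mathbb S^2$.
\end{remark}

\subsection{Outline of proof}
Section \ref{sec:jacobi} contains the linear theory. Section \ref{sec:blow} describes $M$ at a point and scale where the excess is almost maximal among its neighbours. Section \ref{sec:decay} deduces that $M$ stays close to $\bC$ at all scales, proves the decay, and glues local charts using the convexity of the faces. Sections \ref{sec:int}--\ref{sec:cube} prove Theorem \ref{thm:int}, Theorem \ref{thm:cycle} and Proposition \ref{prop:cube}.

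\section{Jacobi fields}\label{sec:jacobi}

\subsection{Elementary facts}
Let $\Sigma$ be the union of the faces of $\bC$ of dimension at most $n-2$. It contains the axis. Since $\Sigma$ has codimension two, there are Lipschitz cutoffs $0\le\chi_k\le1$ vanishing near $\Sigma$, with $\chi_k\to1$ a.e.\ and $D\chi_k\to0$ in $L^2_{loc}$. The same holds on $\Gamma$.

Near a junction, identify the three facets with one half-space and regard a Jacobi field $v$ as the triple $(v_{F_i})$. Then \eqref{eq:compat} says that the boundary value lies in the subspace $\{(\pi_{F_i}^\perp V)_i\}$, and that the normal derivative is orthogonal to this subspace. The two corresponding components of $v$ extend by even and odd reflection. So $v$ is smooth off $\Sigma$, and on junctions
\begin{equation}\label{eq:flux}
\sum_i\partial_{n_i}|Dv_{F_i}|^2=0 .
\end{equation}

Let $\eta$ be an $H^1$ normal field, compactly supported off the axis, which satisfies the first condition in \eqref{eq:compat}. Integrating by parts against $\chi_k\eta$ produces no boundary terms, so
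\begin{equation}\label{eq:weak}
\int_\bC Dv\cdot D\eta=0 .
\end{equation}
If $v$ is bounded on bounded sets and $\chi\in C_c^1(\R^{p+m})$, testing with $\chi^2\chi_k^2v$ gives
\begin{equation}\label{eq:cacc}
\int_\bC\chi^2|Dv|^2\le4\int_\bC|D\chi|^2|v|^2 .
\end{equation}

\subsection{$1$-homogeneous fields are piecewise linear}

\begin{prop}\label{prop:linear}
For any polyhedral cone, every $v\in K$ is linear on each facet.
\end{prop}

\begin{proof}
The function $|Dv|^2$ is bounded and $0$-homogeneous, so $\Delta_\Gamma|Dv|^2=2|D^2v|^2$ on each facet of $\Gamma$. Multiply by $\chi_k^2$ and integrate by parts, using \eqref{eq:flux}. By Cauchy--Schwarz,
\[
\int_\Gamma\chi_k^2|D^2v|^2\le4\int_\Gamma|\nabla\chi_k|^2|Dv|^2\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{A Liouville theorem}
The $H^1$ normal fields on $\Gamma$ satisfying the first condition in \eqref{eq:compat} embed compactly in $L^2$. So the Dirichlet form has an orthonormal eigenbasis $\Psi_i$. Write its eigenvalues as $\gamma_i(\gamma_i+\ell-2)$ with $\gamma_i\ge0$. Fix $\mu\in(0,1/4)$ so small that no $\gamma_i\ne1$ lies in $[1-\mu,1+\mu]$.

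\begin{prop}\label{prop:liouville}
Let $v$ be a Jacobi field on $\bC$, and let $\kappa:\R^m\to\R^p$ satisfy $\kappa(0)=0$. Suppose
\begin{equation}\label{eq:growth}
|\kappa(y)|\le c(1+|y|)^{1+\mu},\qquad |v(x,y)-\kappa(y)^\perp|\le c\,r^{1-\mu}(1+|X|)^{2\mu}.
\end{equation}
Then $\kappa(y)=\beta y$ for a linear map $\beta$, and $v=(\beta y)^\perp+a(x)$ with $a\in K$.
\end{prop}

\begin{proof}
We have $|v|\le c(1+|X|)^{1+\mu}$, and finite differences of $v$ in $y$ are again Jacobi fields. Applying \eqref{eq:cacc} $k$ times shows that any fixed $k$-th difference has $L^2(B_R)$ norm $O(R^{n/2+1+\mu-k})$. It therefore vanishes when $k$ is large. So $v$ is polynomial in $y$, and by its growth it is affine in $y$.

Letting $r\to0$ and using \eqref{eq:span}, we find $\kappa(y)=\beta y$. The field $w=v-(\beta y)^\perp$ is affine and sublinear in $y$, hence independent of $y$. Moreover $|w|\le c(r^{1-\mu}+r^{1+\mu})$.

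By \eqref{eq:weak} on $\bC_0$, the coefficient $w_i(r)$ of $\Psi_i$ solves
\[
w_i''+\frac{\ell-1}{r}w_i'=\frac{\gamma_i(\gamma_i+\ell-2)}{r^2}w_i .
\]
Being bounded near $0$, it is a multiple of $r^{\gamma_i}$. The bound on $w$ forces $w_i=0$ unless $\gamma_i=1$.
\end{proof}

\section{Inhomogeneous blow-ups}\label{sec:blow}

We prove Theorem \ref{thm:main} by induction on $\ell$. Thus the conclusion of Theorem \ref{thm:AS} is available for the cylinder over the star of any nonzero face. We decrease $\mu$ so that it is an admissible H\"older exponent for all of these.

\subsection{Comparison cones}
For small $a\in K$ we define a map $\Upsilon_a:\bC_0\to\R^p$, linear on each facet, and an analytic function $f(a)$.

In case (I), choose skew-symmetric $A_a$, linear in $a$, with $(A_ax)^\perp=a$. Put $\Upsilon_a=\exp A_a$ and $f\equiv0$.

In case (II), let $\mathcal D$ be the space of continuous maps $\xi:\bC_0\to\R^p$, linear on facets, with $\xi(\omega)\perp\omega$ at every vertex $\omega$ of $\Gamma$. By \eqref{eq:span}, $\xi$ is determined by $\xi^\perp$. Give $\mathcal D$ the $L^2(\Gamma)$ product of normal parts, and regard $K$ as a subspace.

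The length $\mathcal L(\xi)$ of the link of $(\id+\xi)\bC_0$ is analytic near $0$. Its gradient with respect to a vertex is minus the sum of the conormals there. So $0$ is a critical point, and the kernel of the Hessian is $K$. The implicit function theorem gives an analytic map $\xi(a)\in a+K^\perp$ with $\xi(a)=a+O(|a|^2)$ and $\nabla\mathcal L(\xi(a))\in K$. Its image contains all small critical points. Put $\Upsilon_a=\id+\xi(a)$ and $f(a)=\mathcal L(\xi(a))-\mathcal L(0)$. Then $\nabla f(a)=\nabla\mathcal L(\xi(a))$.

In both cases $D^2f(0)=0$. The \L ojasiewicz inequality \cite{Lo} gives $\vartheta\in(0,1/2)$ such that, near $0$,
\begin{equation}\label{eq:loj}
|f|^{1-\vartheta}\le c|\nabla f| .
\end{equation}

For a small linear map $\beta:\R^m\to\R^p$, let $q_\beta$ be a rotation taking the axis to the graph of $\beta$, depending smoothly on $\beta$, with $q_0=\id$. For $\lambda=(\beta,a)$ put
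\[
G_\lambda(x,y)=q_\beta(\Upsilon_ax,0)+(\beta y,y),\qquad \bC_\lambda=G_\lambda(\bC)=q_\beta(\Upsilon_a\bC_0\times\R^m).
\]
The normal part of the derivative of $G_\lambda$ at $0$ in the direction $(\beta,a)$ is $(\beta y)^\perp+a$.

\begin{lemma}[Local charts]\label{lem:chart}
Let $X\in\bC$ lie off the axis, and put $U=B_{|x|}(X)$. Suppose $M$ has no holes along the faces and is sufficiently close to $\bC$ in $U$, and that $\lambda$ is sufficiently small. Then there is a chart $\Phi$ on a fixed neighbourhood of $X$, covering $M$ in a fixed ball about $X$, with
\[
\|\Phi-G_\lambda\|_{C^{1,\mu}}\le c_X\Big(\sup_{M\cap U}d_{\bC_\lambda}+|\nabla f(a)|+\|H\|^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
In case (I), near $G_\lambda(X)$ the cone $\bC_\lambda$ is a rotated cylinder over the star of a nonzero face. Apply Theorem \ref{thm:AS} or the inductive hypothesis there, and compose with $G_\lambda$. The no-holes assumptions needed follow from the condition along the faces.

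In case (II), the conormals at a junction of $\bC_\lambda$ sum to $O(|\nabla f(a)|)$. So near $X$ we may alter $G_\lambda$ by this amount to make its image a plane or a rotated $\bY\times\R^{n-1}$. Then we apply Theorem \ref{thm:AS}.
\end{proof}

\subsection{The excess}
Let $M$ be as in Theorem \ref{thm:main}, and put
\[
S=\{(x,y):|x|,|y|\le\tfrac12,\ \theta_M(x,y)\ge\theta_\bC(0)\}.
\]
This set is compact, and it approaches the axis as $\delta\to0$. We assume $|x|\le1/100$ on $S$. For each $|y|\le1/2$ choose a point $Z(y)=(\zeta(y),y)\in S$.

Regard $\pp=(y,s)$ as a point of the hyperbolic half-space, with metric $s^{-2}(dy^2+ds^2)$ and distance $\dd$. For $|y|\le1/4$ and $s\le1/2$, call $\pp$ \emph{$\eps$-good} if $M$ is $\eps$-close to $\bC$ at $(Z(y),s')$ for all $s'\in[s,1/2]$. In that case
\begin{equation}\label{eq:coarse}
|x'-\zeta(y)|\le\eps's\qquad\text{for all }Z'=(x',y')\in S\text{ with }|y'-y|\le s/2,
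\end{equation}
where $\eps'\to0$ as $\eps\to0$. This follows from upper semicontinuity of density at the scale $\max\{s,|Z'-Z(y)|\}$.

For good $\pp$ define
\[
E(\pp)=\min_\lambda\Big\{s^{-1}\sup_{M\cap B_s(Z(y))}d_{Z(y)+\bC_\lambda}+|\nabla f(a)|\Big\},
\]
where $\lambda$ ranges over a small fixed closed ball. Let $\lambda(\pp)=(\beta(\pp),a(\pp))$ be a minimizer. Both $E(\pp)$ and $\lambda(\pp)$ tend to zero with $\eps$. Also $E(y,s')\le(s/s')E(y,s)$ for $s'\le s$.

\begin{lemma}\label{lem:compare}
If $\eps$ is small, $\pp=(y,s)$ and $\pp'=(y',s')$ are $\eps$-good, and $\dd(\pp,\pp')\le1/10$, then
\[
|\lambda(\pp)-\lambda(\pp')|+s^{-1}|\zeta(y')-\zeta(y)-\beta(\pp)(y'-y)|\le c\,(E(\pp)+E(\pp')).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coarse}, both balls contain $B_{s/2}(Z(y))$. Near each facet choose $n+1$ points of $M$ in this ball, uniformly in general position and uniformly far from the other facets. These points are close to the corresponding facets of both optimal cones. So the affine spans of those facets are within $cs(E(\pp)+E(\pp'))$ of each other in the ball.

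By \eqref{eq:span}, the map sending $(z,\lambda)$, with $z\in\R^p$, to the affine spans of the facets of $z+\bC_\lambda$ is an immersion at $0$. The estimate follows.
\end{proof}

\subsection{Blowing up}

\begin{prop}\label{prop:blow}
There is $c_0$ such that for every $T\ge1$ there are $\Lambda\ge3T$ and $\eps>0$ with the following property. Let $\pp=(y,s)$ satisfy $E(\pp)>\Lambda(s\|H\|)^{1/2}$. Suppose every $\pp'$ with $\dd(\pp,\pp')\le\Lambda$ is $\eps$-good and satisfies
\begin{equation}\label{eq:slow}
E(\pp')\le2e^{\mu\dd(\pp,\pp')}E(\pp).
\end{equation}
Put $g=\nabla f(a(\pp))$. Then for all $\pp'=(y',s')$ and $\pp''=(y'',s'')$ within distance $2T$ of $\pp$:
\begin{enumerate}
\item[A)] $E(\pp')\le c_0|g|$;
\item[B)] $|a(\pp'')-a(\pp')-\frac12\log(s''/s')\,g|\le c_0|g|$;
\item[C)] $|\nabla f-g|\le|g|/4$ on the segment from $a(\pp')$ to $a(\pp'')$.
\end{enumerate}
In particular, in case (I) the hypotheses cannot hold.
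\end{prop}

\begin{proof}
Fix $T$, and take varifolds $M_j$ satisfying the hypotheses with $\Lambda_j\to\infty$ and $\eps_j\to0$. It suffices to prove A)--C) along a subsequence, with $c_0$ independent of $T$.

Translate and rescale so that $\pp=(0,1)$ and $Z(0)=0$. Write $E_j=E(\pp)$, $\lambda_j=(\beta_j,a_j)=\lambda(\pp)$, $G_j=G_{\lambda_j}$ and $\bC_j=\bC_{\lambda_j}$. Then $M_j\to\bC$ on bounded sets, $\lambda_j\to0$, $E_j\to0$, and $\|H_j\|^{1/2}=o(E_j)$. We may assume $\nabla f(a_j)/E_j\to b\in K$. Since $D^2f(0)=0$,
\begin{equation}\label{eq:b}
\nabla f(a_j')/E_j\to b\qquad\text{whenever }a_j'-a_j=O(E_j).
\end{equation}

\emph{Step 1: the limit field.} Put $h(y,s)=\big((1+|y|^2+s^2)/s\big)^\mu$, which bounds $e^{\mu\dd(\pp,(y,s))}$. Put $\kappa_j(y)=(\zeta_j(y)-\beta_jy)/E_j$. Summing Lemma \ref{lem:compare} along geodesics and using \eqref{eq:slow} gives
\begin{gather*}
|\lambda(y,s)-\lambda_j|\le cE_jh(y,s),\\
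|\kappa_j(y')-\kappa_j(y)|\le cs\,h(y,s)\qquad(|y'-y|\le s).
\end{gather*}
These hold for $(y,s)$ in any compact set once $j$ is large. So a subsequence of $\kappa_j$ converges locally uniformly to a continuous $\kappa$, with $\kappa(0)=0$ and $|\kappa|\le c(1+|y|)^{1+\mu}$. Moreover
\begin{equation}\label{eq:tube}
\sup_{M_j\cap B_s(Z_j(y))}d_{E_j\kappa_j(y)+\bC_j}\le cE_js\,h(y,s).
\end{equation}

Near each point off the axis, Lemma \ref{lem:chart} now gives charts $\Phi_j$. Along a subsequence, $(\Phi_j-G_j)/E_j$ converges in $C^1$ on each facet to a continuous field $\xi$. Inside a facet, $v=\xi^\perp$ is the limit of the graph functions of $M_j$ over $\bC_j$, divided by $E_j$. So $v$ is independent of the charts, and it is harmonic. It is locally Lipschitz off the axis and satisfies the first condition in \eqref{eq:compat}. Taking $s=2r$ in \eqref{eq:tube} gives \eqref{eq:growth}.

\emph{Step 2: identifying $v$.} At a junction $L$, the conormals of $M_j$ sum to zero. They differ from those of $\bC_j$ by
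\[
E_j\big(\partial_{n_i}v_{F_i}-\nabla^L(\xi\cdot n_i)\big)+o(E_j),
\]
and the terms with $\nabla^L$ sum to zero. So in case (I), $v$ is a Jacobi field, and we put $v_b=0$.

In case (II) we get $\sum_i\partial_{n_i}v_{F_i}=b_\omega$ on the junction over each vertex $\omega$. Here the constant vector $b_\omega$ is the limit of $E_j^{-1}$ times the gradient of $\mathcal L$ with respect to that vertex, so $|b_\omega|\le c|b|$. For a field $\Psi$ on $\Gamma$ with vertex vectors $V_\omega$, put $\mathcal B(\Psi)=\sum_\omega b_\omega\cdot V_\omega$. Then $\mathcal B(\Psi)=\int_\Gamma b\cdot\Psi$ for $\Psi\in K$. By the Fredholm alternative there is $\psi$, smooth on each arc, with $|\psi|\le c|b|$ and
\[
\int_\Gamma\psi'\cdot\Psi'-\psi\cdot\Psi=\int_\Gamma b\cdot\Psi-\mathcal B(\Psi)
\]
for all $\Psi$. Here $\psi$ and $\Psi$ satisfy the first condition in \eqref{eq:compat}. Extend $\psi$ and $b$ as $1$-homogeneous fields, and put
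\[
v_b=\tfrac12(\log r)\,b+\psi .
\]
Since $\psi''+\psi=-b$ on each arc, $v_b$ is harmonic on each facet. Its conormal derivatives sum to $b_\omega$ on the junctions.

In both cases Proposition \ref{prop:liouville} applies to $v-v_b$. Thus
\begin{equation}\label{eq:v}
\kappa(y)=\beta_*y,\qquad v=(\beta_*y)^\perp+a_*+v_b,\qquad a_*\in K .
\end{equation}

\emph{Step 3: proof of A) and C).} Let $\pp_j'=(y_j',s_j')\to(y',s')$, and put
\[
\dot\lambda=\big(\beta_*,\ a_*+\tfrac12(\log s')b\big).
\]
We test $E(\pp_j')$ with $\lambda_j+E_j\dot\lambda$. Since $\kappa=\beta_*y$, the corresponding cone centred at $Z_j(y_j')$ is parametrized by $G_j+E_j(\dot G+o(1))$, where $\dot G$ is the derivative of $G_\lambda$ at $0$ in the direction $\dot\lambda$. By \eqref{eq:v}, $|v-\dot G^\perp|\le c|b|s'$ where $r\le s'$.

Take points of $M_j\cap B_{s_j'}(Z_j(y_j'))$ converging to some $X\in\bC$. We claim that their distance from the test cone is at most $E_j(c|b|s'+o(1))$.

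Suppose first that $X$ is off the axis, in the relative interior of a face $\sigma$. Write the points as $\Phi_j(X_j)$. By \eqref{eq:span}, $(\xi-\dot G)(X)$ is within $c|b|s'$ of a vector $e\in\spn\sigma$. For large $j$ we have $X_j+E_je\in\bC$, and the image of this point in the test cone gives the claim.

Suppose next that $X=(0,y)$. The spine of the test cone passes within $o(E_j)$ of $Z_j(y)$. So \eqref{eq:tube} bounds the distance by $E_j(O(s^{1-\mu})+o(1))$ for every small fixed $s$. This proves the claim.

With \eqref{eq:b} we obtain $\limsup E(\pp_j')/E_j\le c|b|$, where $c$ is independent of $T$. Taking $\pp_j'=\pp$ gives $|b|\ge1/c$. Now A) follows, and C) follows from \eqref{eq:b}.

\emph{Step 4: proof of B).} We may assume $(a(\pp_j')-a_j)/E_j\to a'$. Pass to the limit, inside the facets and in the slice $y=y'$, in the distance from $M_j$ to its optimal cone at $\pp_j'$. By Step 3,
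\[
|a_*+v_b-a'|\le c|b|s'\quad\text{on }\bC_0\cap B_{s'} .
\]
Hence $|a'-a_*-\frac12(\log s')b|\le c|b|$. Subtracting the same estimate for $\pp_j''$ gives B).
\end{proof}

\section{Non-linear decay: proof of Theorem \ref{thm:main}}\label{sec:decay}

Fix $T$ with $e^{\mu T}>3c_0$ and $3T\ge10c_0+8$. Take $\Lambda$ and $\eps$ from Proposition \ref{prop:blow}. We may decrease $\eps$ freely, and we assume $E\le1$ at good points.

\subsection{A dichotomy}

\begin{lemma}\label{lem:dich}
Suppose all points within distance $R\ge\Lambda$ of $\pp_0=(y_0,s_0)$ are good. Then either
\[
E(\pp_0)\le c\big(e^{-\mu R}+(s_0e^R)^{1/2}\big),
\]
or we are in case (II) and
\[
f(a(y_0,e^{-T}s_0))\le f(a(\pp_0))-c_0^{-2}E(\pp_0)^2 .
\]
\end{lemma}

\begin{proof}
Choose $\pp=(y,s)$ in this ball at which $e^{-\mu\dd(\pp_0,\cdot)}E$ is at least half its supremum. Then \eqref{eq:slow} holds throughout the ball. If $\dd(\pp_0,\pp)>R-\Lambda$ or $E(\pp)\le\Lambda(s\|H\|)^{1/2}$, the first alternative holds. Otherwise Proposition \ref{prop:blow} applies at $\pp$.

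Suppose $\dd(\pp_0,\pp)\ge T$, and move a distance $T$ from $\pp$ towards $\pp_0$, reaching $\pp'$. By C) and A),
\[
E(\pp')\ge|\nabla f(a(\pp'))|\ge\tfrac34|g|\ge\tfrac3{4c_0}E(\pp).
\]
The weighted excess has then more than doubled, which is impossible.

So $\pp_0$ and $(y_0,e^{-T}s_0)$ are both within $2T$ of $\pp$. By B) and C), the change in $f$ between them is at most
\[
\big(-\tfrac T2+c_0\big)|g|^2+\tfrac14\big(\tfrac T2+c_0\big)|g|^2\le-|g|^2 .
\]
Now use A).
\end{proof}

\subsection{Summing over scales}
Let $\tau\ge0$. Suppose that $(y,s)$ is good whenever $s\ge\tau$ and
\begin{equation}\label{eq:region}
0<s\le\tfrac12,\qquad|y|\le\min\{\tfrac14,\tfrac18+\sqrt s\}.
\end{equation}
Fix $y_0$ with $|y_0|\le\frac18+\sqrt\tau$, and a small $s_*$ with $s_*^2\ge\tau$. Put $s_k=e^{-kT}s_*$. Let $J$ be the last index with $s_J\ge\tau/s_*$, so that $J=\infty$ if $\tau=0$. Write $E_k,\lambda_k,a_k$ for the values at $(y_0,s_k)$, and put
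\[
\omega_k=s_*^{\mu/3}\big(e^{-\alpha k}+e^{-\alpha(J-k)}\big),\qquad\alpha=\mu T/3 .
\]
By Lemma \ref{lem:compare}, $|\lambda_{k+1}-\lambda_k|\le cE_k$.

\begin{lemma}\label{lem:sum}
In case (I), $E_k\le c\omega_k$. In case (II), there is $\gamma>0$ such that
\[
\sum_{k<J}E_k\le c\big(E_0^2+E_J^2+s_*^{\mu/3}\big)^{\vartheta/2}\ \text{ if }\tau>0,\qquad\sum_{i\ge k}E_i\le ck^{-\gamma}\ \text{ if }\tau=0 .
\]
\end{lemma}

\begin{proof}
Put $e^R=\min\{s_k/4\tau,\,s_k^{-1/3}\}$. If $(y,s)$ is within distance $R$ of $(y_0,s_k)$, then $s\ge s_ke^{-R}\ge4\tau$ and $|y-y_0|\le s_ke^R/2\le\sqrt s/2$. So $(y,s)$ is good. The first alternative of Lemma \ref{lem:dich} gives $E_k\le c\omega_k$, which settles case (I).

In case (II), either alternative gives $f(a_k)-f(a_{k+1})\ge c_0^{-2}E_k^2-c\omega_k$. For a large constant $c_1$ put
\[
F_k=f(a_k)+c_1s_*^{\mu/3}\big(e^{-\alpha k}-e^{-\alpha(J-k)}\big),\qquad D_k=F_k-F_{k+1}.
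\]
Using \eqref{eq:loj} and $|\nabla f(a_k)|\le E_k$, we have
\begin{equation}\label{eq:disc}
|F_k|^{2-2\vartheta}\le c(E_k^2+\omega_k)\quad(k\le J),\qquad E_k^2+\omega_k\le cD_k\quad(k<J).
\end{equation}
It follows that $\max\{|F_k|,|F_{k+1}|\}^{1-\vartheta}\le cD_k^{1/2}$. With $\phi(t)=\operatorname{sgn}(t)|t|^\vartheta$, this yields
\[
E_k\le cD_k^{1/2}\le c\big(\phi(F_k)-\phi(F_{k+1})\big).
\]
Summing, and using \eqref{eq:disc} at $k=0$ and $k=J$, gives the first estimate.

If $\tau=0$, then $F_k$ is bounded and decreasing. So $D_k\to0$, and $F_k\downarrow0$ by \eqref{eq:disc}. The recursion $F_k^{2-2\vartheta}\le cD_k$ gives $F_k\le ck^{-1/(1-2\vartheta)}$, and the second estimate follows.
\end{proof}

\subsection{Closeness at all scales}

\begin{lemma}\label{lem:good}
If $\delta$ is small, depending on $\eps$, then every $(y,s)$ satisfying \eqref{eq:region} is $\eps$-good.
\end{lemma}

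\begin{proof}
Otherwise take counterexamples $M_j$ with $\delta_j\to0$. Let $\tau_j$ be the largest $s$ for which some $Z_j=(x_j,y_j)\in S$ satisfies \eqref{eq:region} and makes the left side of \eqref{eq:close}, with $\bC'=\bC$, at least $\eps$. Then $\tau_j\to0$, and equality holds by continuity. Choose $Z(y_j)=Z_j$. Lemma \ref{lem:sum} applies with $\tau=\tau_j$ and $y_0=y_j$.

The density at $Z_j$ is at least $\theta_\bC(0)$, and the density ratio at radius $1/2$ tends to $\theta_\bC(0)$. So a subsequence of $\tau_j^{-1}(M_j-Z_j)$ converges to a stationary cone $M_\infty$ of density $\theta_\bC(0)$, with $\mathbf d(M_\infty,\bC)=\eps$.

Fix $s_*$ and let $j\to\infty$. Then $E_0\to0$ and $\lambda_0\to0$. In case (II) we also have $E_J\to0$. Indeed, by \eqref{eq:coarse} the rescaled sets $S$ converge to a set which projects onto $\R^m$ and lies in the spine of $M_\infty$. So $M_\infty$ is a cylinder over a two-dimensional cone. By Theorem \ref{thm:AS}, the link of that cone is an equiangular net close to $\Gamma$. Hence $M_\infty=\bC_\lambda$ with $\nabla f(a)=0$, which gives $E_J\to0$.

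In both cases Lemma \ref{lem:sum} shows that $\limsup_j(E_J+|\lambda_J|)$ tends to zero with $s_*$. Since $M_\infty$ is a cone, it is supported in $\bC$. By the constancy theorem it has constant integer multiplicity on each facet. For small $\eps$ this multiplicity is one, contradicting $\mathbf d(M_\infty,\bC)=\eps$.
\end{proof}

By \eqref{eq:coarse}, $S$ is the graph of $\zeta$ over $\{|y|\le1/8\}$.

\subsection{The rate of decay}
Consider case (I). We first show that $|\zeta(y)|\le c\cE$ for $|y|\le1/8$. For no unit vector $z$ is $(z+\bC_0)\cap B_1(z)$ contained in $\bC_0$, because $\theta_{\bC_0}(z)<\theta_{\bC_0}(0)$. Put $s=|\zeta(y)|$. By compactness, some point of $(Z(y)+\bC)\cap B_s(Z(y))$ has distance at least $s/c$ from $\bC$. Since $(y,s)$ is good, some point of $M$ has distance at least $s/2c$ from $\bC$. This proves the bound, and shows that $E(y,s)\le c\cE/s$ for all $s\le1/2$.

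Put $d(y)=\frac18-|y|$. For $t>0$ consider the finite number
\[
\mathcal M_t=\sup_{0<s\le d(y)}\frac{d(y)^{1+\mu}E(y,s)}{s^\mu+ts^{-\mu}} .
\]
Take $\pp=(y,s)$ at which the quotient is at least $\frac34\mathcal M_t$. If $s\ge e^{-\Lambda}d(y)/10$, then $\mathcal M_t\le c\cE$ by the last paragraph.

Otherwise $d\ge\frac9{10}d(y)$ on the hyperbolic ball of radius $\Lambda$ about $\pp$, and \eqref{eq:slow} holds there. Proposition \ref{prop:blow} forces $E(\pp)\le\Lambda(s\|H\|)^{1/2}$, so again $\mathcal M_t\le c\cE$. Letting $t\to0$ gives
\[
E(y,s)\le c\cE s^\mu\qquad(|y|,s\le1/16).
\]
The argument of Lemma \ref{lem:compare}, applied to $\bC$ and the optimal cone, also gives $|\lambda(y,1/16)|\le c\cE$.

In case (II), we use Lemma \ref{lem:sum} with $\tau=0$. By Lemma \ref{lem:good}, $E$ and $\lambda$ tend to zero uniformly as $\delta\to0$. After halving $\gamma$, this provides the factor $\eta(\delta)$ below.

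In both cases Lemma \ref{lem:compare} shows that $\lambda(y,s)$ converges as $s\to0$ to some $\lambda(y)=(\beta(y),a(y))$, with $\nabla f(a(y))=0$. We have $|\zeta|+|\lambda|\le c\varpi(\rho)$. For $|y|,|y'|\le1/16$ and $|y-y'|\le s\le1/16$,
\begin{gather}
\sup_{M\cap B_s(Z(y))}d_{Z(y)+\bC_{\lambda(y)}}\le cs\varpi(s),\label{eq:decay}\\
|\lambda(y)-\lambda(y')|+s^{-1}|\zeta(y')-\zeta(y)-\beta(y)(y'-y)|\le c\varpi(s).\label{eq:whitney}
\end{gather}
Multiplicities are one by goodness, so $\bC_{\lambda(y)}$ is the unique tangent cone at $Z(y)$.

\subsection{Gluing the charts}
By compactness and scaling, we can cover the part of $\bC\cap B_{2\rho}$ off the axis by balls centred at points $X_i=(x_i,y_i)\in\bC$, with radii comparable to $r_i=|x_i|$. We choose them so that fixed large dilates have bounded overlap and lie in the neighbourhoods of Lem ma \ref{lem:chart}. Put
\[
R_i(x,y)=Z(y_i)+G_{\lambda(y_i)}(x,y-y_i).
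\]
Write $O_i$ for any map $u$ on the $i$-th enlarged ball which satisfies, on each facet,
\[
|u|+r_i|Du|+r_i^{1+\mu}[Du]_\mu\le cr_i\varpi(r_i).
\]
By \eqref{eq:whitney}, $R_i-R_k=O_i$ on overlaps. By \eqref{eq:decay} and Lemma \ref{lem:chart}, there are charts $\Phi_i=R_i+O_i$, and they cover $(M\setminus S)\cap B_{3\rho/2}$.

Each transition map $\Phi_k^{-1}\circ\Phi_i$ has the form $\id+O_i$ and preserves regular points. So it maps each facet into itself. It therefore maps each face into itself, since every face is an intersection of facets.

Take a subordinate partition of unity $\chi_k$ on $M\setminus S$ with scale-invariant derivative bounds, and put
\[
\Psi=\sum_k\chi_k\Phi_k^{-1}.
\]
Because the faces are convex, $\Psi\circ\Phi_i=\id+O_i$ also maps each face into itself. This map is injective, and it is open by degree theory on each facet. Two points with the same image under $\Psi$ lie in a common chart, so $\Psi$ is injective. Its inverse $\Phi$ is a chart of the form $R_i+O_i$ on each ball.

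Put $\Phi(0,y)=Z(y)$. On each facet,
\[
|D\Phi(x,y)-DG_{\lambda(y)}|\le c\varpi(r).
\]
Together with \eqref{eq:whitney} and the H\"older bound in $O_i$, this shows that $\Phi$ is $C^1$ up to the axis, and that $D\Phi$ has modulus $c\varpi$. It also gives $\|\Phi-\id\|_{C^1}\le c\varpi(\rho)$. In case (I) we have $\|\Phi-\id\|_{C^{1,\mu}}\le c\cE$, which closes the induction and proves Theorem \ref{thm:main}.\qed

\section{Integrability: proof of Theorem \ref{thm:int}}\label{sec:int}

We use the following theorem, due to Dehn for $d=3$ and to Whiteley in general.

\begin{theorem}[\cite{De,Why}]\label{thm:rigid}
Let $P\subset\R^d$, $d\ge3$, be a convex $d$-polytope with vertices $p_i$, all of whose $2$-faces are triangles. Suppose $(\dot p_i-\dot p_j)\cdot(p_i-p_j)=0$ for every edge $ij$. Then $\dot p_i=Ap_i+z$ for a skew-symmetric $A$ and a vector $z$.
\end{theorem}

When $d=3$, a polytope of this kind with $k$ vertices has $3k-6$ edges, so the edge constraints are independent. Equivalently, if $t_{ij}=t_{ji}$ and $\sum_jt_{ij}(p_j-p_i)=0$ at every vertex, the sum being over edges, then all $t_{ij}$ vanish.

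\subsection{The dual polytope}
Suppose $\bC_0\subset W$ with $\dim W=\ell+1$. Assign a vector $p_i$ to each component of $W\setminus\bC_0$, so that across each facet $p_i-p_j$ is the unit normal pointing into the $i$-th component. This is consistent because the three normals around a junction sum to zero, and generic homotopies of loops avoid the smaller faces.

The function equal to $p_i\cdot x$ on the $i$-th component is continuous and convex. It is the support function of $P=\operatorname{conv}\{p_i\}$. By \eqref{eq:span}, $P$ has full dimension. Its edges correspond to the facets of $\bC_0$. Its $2$-faces correspond to the junctions, so they are triangles.

Let $v\in K$. By Proposition \ref{prop:linear} it is linear on each facet. Its components in $W$ and in $W^\perp$ satisfy \eqref{eq:compat} separately.

\subsection{The component in $W$}
On the facet with normal $\nu_{ij}=p_i-p_j$, write this component as $(b_{ij}\cdot x)\nu_{ij}$, where $b_{ij}=-b_{ji}$ is orthogonal to $\nu_{ij}$.

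Consider a junction $L$, dual to a triangle $123$. The first condition in \eqref{eq:compat} says that $b_{12}+b_{23}+b_{31}$ is orthogonal to $L$. The second says that the three vectors have equal components along their respective conormals. So the sum also has no component orthogonal to $L$, and it vanishes.

Since $\partial P$ is simply connected, $b_{ij}=\dot p_i-\dot p_j$ for some vectors $\dot p_i$. By Theorem \ref{thm:rigid}, $b_{ij}=A\nu_{ij}$ with $A$ skew-symmetric. So this component is $-(Ax)^\perp$.

\subsection{The component in $W^\perp$}
Let $e\perp W$ and $u=v\cdot e$. By \eqref{eq:compat}, for each junction $L$ there is a unique $z_L\in W$ with $u=z_L\cdot x$ on its three facets. We claim that $z_L$ does not depend on $L$.

Suppose $\ell=2$. If $L$ and $L'$ are the triangles to the left and right of the oriented edge $ij$, then $z_L-z_{L'}=t_{ij}(p_j-p_i)$ with $t_{ij}=t_{ji}$. Summing around a vertex gives $\sum_jt_{ij}(p_j-p_i)=0$. So all $t_{ij}$ vanish, which proves the claim.

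Suppose $\ell\ge3$, and let $\sigma$ be a face of dimension $\ell-2$. On the facets containing $\sigma$, subtract from $u$ a linear function agreeing with it on $\sigma$. The result is a field of the same kind on the two-dimensional star $\bC_\sigma$. So $z_L$ is the same for all triangles in any one $3$-face of $P$. Any two triangles of $P$ are joined by a chain of $3$-faces in which consecutive ones share a triangle. This proves the claim.

Thus $u=z\cdot x$, and $ue=(Ax)^\perp$ with $Ax=(z\cdot x)e-(e\cdot x)z$. So $\bC_0$ is integrable. Its stars also have codimension one in their spans, so (I) holds.

\subsection{Reduction of the codimension}
Suppose $\bC_0$ is irreducible and its two-dimensional stars lie in three-dimensional subspaces. We may assume $\ell\ge3$. The three facets at a junction $L$ span a space $W_L$ of dimension $\ell+1$. By hypothesis, $W_L=W_{L'}$ whenever $L$ and $L'$ share a face of dimension $\ell-2$. The junctions of any one facet are connected through such faces. By irreducibility all $W_L$ coincide, and $\bC_0$ lies in this space.\qed

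\section{Corollaries}\label{sec:cor}

The stars of simplex cones are simplex cones. So Theorem \ref{thm:cycle} follows from Theorems \ref{thm:main} and \ref{thm:int} and the next proposition, which is proved for $j=2$ in \cite{CES} by a different argument.

\begin{prop}
Let $M^n\subset\R^{n+1}$ have a cycle structure and be sufficiently close to $\bC'=\bT^j\times\R^{n-j}$ at $(0,1)$, where $j\ge2$. Then $M$ has no holes with respect to $\bC'$ at $(0,1)$.
\end{prop}

\begin{proof}
We use the theorem of Milman and Neeman \cite{MN}. Among partitions of $\R^{n+1}$ into $j+2\le n+2$ sets of equal Gaussian measure, the one defined by $\bC'$ has least Gaussian interface area.

We induct on $j$. By the inductive hypothesis and Theorems \ref{thm:AS} and \ref{thm:main}, $M$ is a small $C^1$ perturbation of $\bC'$ in $B_{3/2}\cap\{|x|>1/4\}$. The chambers of $\bC'$ are the sets where $p_i\cdot x$ is maximal, with $p_i$ the vertices of a regular simplex centred at $0$. Let $\Omega_i$ be the component of $B_{3/2}\setminus M$ containing the perturbed $i$-th chamber.

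These components are distinct. Indeed, any two chambers share a sheet of $M$, and that sheet is charged by one of the currents. This current is the boundary of an integer-valued function which is constant on components of $B_{3/2}\setminus M$ and jumps across the sheet. Add all remaining points of $\R^{n+1}$ to $\Omega_1$.

Fix $|y|\le1/2$. Let $m_i(x)$ be the measure of $\Omega_i$ for the Gaussian with centre $(x,y)$ and variance $t$. If $t$ is small and $|x|=1/2$, only indices for which $p_i\cdot x$ is nearly maximal carry appreciable measure. Hence $x\cdot\sum_im_i(x)p_i>0$ on this sphere. By Brouwer's theorem, $\sum_im_i(x_t)p_i=0$ for some $|x_t|<1/2$, which means that all $m_i(x_t)$ are equal.

With $X_t=(x_t,y)$, the theorem of \cite{MN} gives
\[
\theta_{\bC'}(0)\le\int_{M\cap B_{3/2}}(2\pi t)^{-n/2}e^{-|X-X_t|^2/2t}+o(1)\qquad(t\to0).
\]
For each fixed small $s$, monotonicity bounds the integral by $e^{s\|H\|}$ times the density ratio of $M$ in $B_s(X_t)$, up to $o(1)$. So any limit point of $X_t$ has density at least $\theta_{\bC'}(0)$.
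\end{proof}

\section{A cone with holes}\label{sec:cube}

We prove Proposition \ref{prop:cube} by the classical Schwarz--Christoffel method. Huff \cite{Hu} used this method for compact soap films spanning prisms.

Put $e_\pm=(e_1\pm e_2)/\sqrt2$. Let $\mathcal G$ be the group of order $16$ generated by the reflections in $e_2^\perp$, $e_3^\perp$ and $e_-^\perp$. Consider the curvilinear triangle
\[
\Delta=\{\nu\in\mathbb S^2:\ \nu\cdot e_2\le0,\ \ \nu\cdot e_3\ge\tfrac12,\ \ \nu\cdot e_-\le-\tfrac12\},
\]
and call its sides $I_2$, $I_3$ and $I_-$ accordingly. The angles at the ends of $I_3$ are $\pi/2$ and $\arccos\frac13$. The third vertex is $\nu_\infty=(e_3-e_1)/\sqrt2$, with angle $\arccos\sqrt{2/3}$.

Let $w$ map $\Delta$ conformally onto the half-strip $\{\operatorname{Re}w>0,\ 0<\operatorname{Im}w<1\}$, with $I_3$ going to the finite side. The tensor $\operatorname{Re}(dw^2)$ is trace-free and Codazzi. Its associated endomorphism, viewed as an $\R^3$-valued $1$-form, is therefore closed. It equals $dX$ for a minimal immersion $X$ with Gauss map $\nu$, and $X$ is continuous at the ends of $I_3$.

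The sides of $\Delta$ are eigendirections of $dX$. The eigenvalue is positive along $I_2$ and $I_-$, and negative along $I_3$. So each side is mapped into a plane parallel to the corresponding mirror. We translate $X$ so that these planes are the mirrors themselves. The boundary curves are then as follows.

\begin{enumerate}
\item On $I_3$ we have $\nu=\frac12e_3-\frac{\sqrt3}2(\cos t\,e_1+\sin t\,e_2)$, with $t$ increasing from $0$ to a value less than $\pi/4$. The curve has tangent $-\sin t\,e_1+\cos t\,e_2$, so it runs from the positive $e_1$-axis to the positive $e_+$-axis. Its $\mathcal G$-orbit bounds a convex region $D\subset e_3^\perp$. The inner conormal of $X$ is $\frac{\sqrt3}2e_3+\frac12(\cos t\,e_1+\sin t\,e_2)$.

\item On $I_-$ we have $\nu=-\frac12e_-+\frac{\sqrt3}2(\cos t\,e_3-\sin t\,e_+)$, with $t$ decreasing from $\arctan\sqrt2$ to $\arctan(1/\sqrt2)$. The curve has tangent $\cos t\,e_++\sin t\,e_3$. Together with its reflection in $e_3^\perp$, it bounds an unbounded convex region $D'\subset e_-^\perp$. The inner conormal of $X$ is $\frac{\sqrt3}2e_-+\frac12(\cos t\,e_3-\sin t\,e_+)$.

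\item On $I_2$ the inner conormal of $X$ is $e_2$.
\end{enumerate}

Let $V$ be the sum of the sixteen $\mathcal G$-images of $X(\Delta)$, the region $D$, and the four images of $D'$. By (1)--(3) the conormals cancel along every boundary curve, so $V$ is stationary.

In a conformal coordinate $z$ centred at $\nu_\infty$ we have $dw^2=(c+o(1))\,dz^2/z^2$ with $c\ne0$. Hence the blow-downs of $X(\Delta)$ converge, with multiplicity one, to the planar sector between $(1,0,1)$ and $(1,1,1)$. Those of $D'$ converge to the sector between $(1,1,1)$ and $(1,1,-1)$. So the blow-downs of $V$ converge to the cone $\bC_0$ over the edges of $[-1,1]^3$.

The sheets $X(\Delta)$ are curved, so $V$ is not a cone about any point. By monotonicity, $\theta_V<\theta_{\bC_0}(0)$ everywhere. This proves Proposition \ref{prop:cube}. For every $m$, the blow-downs of $V\times\R^m$ show that Theorem \ref{thm:main} fails without the no-holes assumption along the spine.

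\end{document}
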